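# Efficient estimation of Lévy-driven SDEs when the law of the noise is unknown

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $dX_t=a(X_t,\alpha)dt+c(X_{t-},\gamma)dJ_t$ at $n$ times with step $h\to0$. The Lévy process $J$ is unknown. It need not be symmetric or locally stable, and it may have a Brownian part. We prove local asymptotic (mixed) normality of the exact experiment, with state-dependent scale, unbounded jumps and no restriction on how slowly $h\to0$. When $nh^2\to0$, we construct a single estimator of $(\alpha,\gamma)$, using no information about $J$, that attains the optimal rate and the optimal asymptotic covariance. Not knowing the law of the noise costs no more than not knowing its location and scale.

## 1. Introduction

We observe $x_j=X_{jh}$, $0\le j\le n$, where

$$dX_t=a(X_t,\alpha)\,dt+c(X_{t-},\gamma)\,dJ_t,\qquad X_0=x_0\in\mathbb R .$$

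Masuda [16] and Masuda and Uehara [18] estimate $\theta=(\alpha,\gamma)$ without specifying the law of $J$. They assume ergodicity, moments of all orders and $nh^2\to0$. Their Gaussian quasi-likelihood converges at rate $\sqrt{nh}$, which can be far from optimal. This paper determines the best possible accuracy when $J$ is unknown, and attains it.

**Known estimators.** For pure-jump noise, faster estimators of such equations assume that the small jumps resemble those of a symmetric $\beta$-stable process. The stable quasi-likelihood has rates $(\sqrt n\,h^{1-1/\beta},\sqrt n)$ (Masuda [17]), and $\beta$ can be estimated jointly (Clément and Gloter [7]). Kulyk and Masuda [12] obtain the drift rate without using $\beta$, by least absolute deviations. They allow Hölder coefficients and an unknown scale function. Their Lévy measure is symmetric stable up to a perturbation of index below $\beta/2$, and they need $nh^{2\delta}\to0$ for some $\delta<\min(1,1/\beta)$. Their asymptotic variance is in general not efficient.

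**Known lower bounds.** Local asymptotic normality (LAN) is known for diffusions [10], for a class of jump-diffusions [20] and for locally stable Lévy processes [11]. For pure-jump SDEs, the mixed version (LAMN) is known for truncated stable noise and constant $c$ [6, 8]. Clément [5] describes efficiency for a general scale coefficient as an open problem. For nonconstant $c$, she proves equivalence with an Euler-type scheme on a fixed interval when the noise is symmetric, locally stable, and has jumps bounded by $1/(2\|c'\|_\infty)$. Brouste, Denis and Ngô [4] prove LAMN for that scheme and transfer it to the SDE where equivalence holds.

**What is new.**

1. Theorem 1 proves LAN/LAMN for the exact experiment, without these restrictions on the scale coefficient, the jump sizes or the type of noise. For symmetric stable noise the index can be included as a parameter (§3.4).
2. Theorem 2 gives an estimator attaining the resulting bound simultaneously for all noises in a nonparametric class. To my knowledge, it is the first semiparametrically efficient estimator for this model.
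3. With this first step, the plug-in correction in the two-step procedure of [18] disappears (§2.5).

**Methods and credit.** We use integration by parts for jump processes [1, 3] and represent the score as a conditional expectation, as in [6, 10]. The additional device is to hold the large jumps *of $X$*, rather than those of $J$, fixed while differentiating. The possibly vanishing factor $1+c'(x)z$ then never appears.

The estimator draws on adaptive estimation [2, 9], minimum distance from independence [15], series estimation of scores [19], Le Cam's discretisation, and centring along the drift flow as in [5, 12]. An explicit estimate of the leading discretisation bias makes $nh^2\to0$ sufficient for every noise in the class.

## 2. Results

### 2.1 Assumptions

The parameter set $\Theta=\Theta_\alpha\times\Theta_\gamma\subset\mathbb R^p$ is compact and convex, and the true value $\theta_0$ is interior. Write $a_\alpha=a(\cdot,\alpha)$ and $c_\gamma=c(\cdot,\gamma)$, and let $a_0,c_0$ be the true coefficients.

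**(N) Noise.** $J$ has arbitrary drift, Gaussian variance $\sigma^2\ge0$ and a Lévy density $g\in C^1(\mathbb R\setminus\{0\})$. There are $z_0,\beta>0$ such that:

- $g$ is $C^2$ on $0<|z|\le z_0$, with $|zg'|+z^2|g''|\le Cg$ there, and $\int_{|z|>z_0}|zg'/g|^4g<\infty$;
- the function $H(s)=\sigma^2s^{-2}+\int(1\wedge z^2/s^2)g(z)dz$ is positive, and $s^\beta H(s)$ is nonincreasing on $(0,z_0]$.

By differentiation, the monotonicity condition says that

$$2s^{-2}\Big(\sigma^2+\int_{|z|\le s}z^2g\Big)\ge\beta H(s),\qquad s\le z_0. \tag{1}$$

This is Feller's condition for stochastic compactness at small times [14]. Here $\beta$ is only a lower bound on the activity, and it need not be known.

Assumption (N) covers stable and exponentially tempered stable processes of any index in $(0,2)$ and any skewness, and normal inverse Gaussian processes, with or without a Brownian part. It also covers densities with no stable limit, such as $z^{-2}(2+\sin\log|z|)$. It excludes pure compound Poisson and gamma-type noise.

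**(C) Coefficients.** The functions $a$ and $c>0$ are smooth, and $\partial_xa,\partial_xc$ are bounded. Let either $V(x)=1+|x|$ or $V\equiv1$. Uniformly in $\theta$, the functions $c$, $1/c$ and each derivative of $a$ and $c$ of positive order are bounded by $CV^C$.

**(S) Sampling.** We have $h\to0$, and one of the following holds, where $\pi_n=n^{-1}\sum_j\delta_{x_{j-1}}$.

- *Fixed horizon.* $nh=T$ is fixed and $\sigma=0$. Then $\pi_n\to\pi:=T^{-1}\int_0^T\delta_{X_t}dt$ almost surely.
- *Ergodic.* $T=nh\to\infty$, and $\pi_n$ converges weakly, in probability, to a deterministic probability measure $\pi$. Moreover $EV(J_1)^k+\sup_tEV(X_t)^k<\infty$ for every $k$.

Thus no moments are needed on a fixed horizon or when $V\equiv1$.

**(I) Identifiability.** Almost surely there is $c_*>0$ such that, for all $\theta\in\Theta$ and $s\in\mathbb R^3$,

$$\Big\|\frac{s_1(a_\alpha-a_0)+s_2(c_\gamma-c_0)}{c_0}+s_3\Big\|_{L^2(e^{-x^2}\pi)}\ge c_*\big(|s_1||\alpha-\alpha_0|+|s_2||\gamma-\gamma_0|+|s_3|\big).$$

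For coefficients affine in $\theta$, this means that the regressors and $c_0$ are linearly independent under $\pi$. An overall factor in $c$, or a drift term proportional to $c$, cannot be separated from an unknown $J$ and should be absorbed into $J$.

### 2.2 Normalisation

Let $r=r_h$ solve $hH(r)=1$. Put $g_h(z)=hr\,g(rz)$ and $\sigma_h^2=h\sigma^2/r^2$, so that $\sigma_h^2+\int(1\wedge z^2)g_h=1$.

Fix $\chi=\chi_0^4$, where $\chi_0:\mathbb R\to[0,1]$ is smooth, vanishes exactly on $[-1,1]$, and equals $1$ outside $(-2,2)$. There is a unique constant $b=b_h$ such that

$$Z_s:=\frac{J_{hs}-hsb}{r}=M_s+\sum_{\tau_i\le s}z_i .$$

Here the *large jumps* $z_i$ have intensity $g_h\chi$. The martingale $M$ is $\sigma_hB$, with $B$ a Brownian motion, plus the compensated sum of the *small jumps* $y_j$, which have intensity $g_h(1-\chi)$. We have

$$r^2/h\to\sigma^2,\qquad r\ge h^{1/\beta}/C,\qquad \int_{|z|>K}g_h\le K^{-\beta}\ \ (1\le K\le z_0/r),\qquad \sqrt h\,b\to0. \tag{2}$$

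The first three statements follow from the definition and monotonicity of $H$. For the last, use $|b|\le C+\int_{r<|z|<2}|z|g$ and the Cauchy–Schwarz bound $\int_{r<|z|<\eta}|z|g\le h^{-1/2}(\int_{|z|<\eta}z^2g)^{1/2}$.

Let $f$ be the density of $Z_1$. Proposition 2 below shows that its location-scale score and information are well defined:

$$\ell=(-f'/f,\,-1-zf'/f)^\top,\qquad \mathcal J=E\,\ell(Z_1)\ell(Z_1)^\top .$$

With $m=hb/r$, define a rate matrix and a $p\times2$ matrix by

$$R=\operatorname{diag}\Big(\frac hr I_{\dim\alpha},\ (1+|m|)I_{\dim\gamma}\Big),\qquad D(x)=R^{-1}\Big(\frac hr\,\frac{\partial_\theta(a+bc)}{c},\ \frac{\partial_\theta c}{c}\Big)(x,\theta_0).$$

The optimal rate will be $\sqrt nR$. Its diagonal entries tend to infinity, and they are of larger order than $\sqrt{nh}$ whenever $\sigma=0$. For symmetric $\beta$-stable noise the rates are $(\sqrt n\,h^{1-1/\beta},\sqrt n)$.

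### 2.3 The likelihood expansion

For $w=(u,v)\in\mathbb R^p\times\mathbb R^2$, let $P_w$ be the law of the observations when $\theta=\theta_0+n^{-1/2}R^{-1}u$ and $Z_s$ is replaced by $Z_s+n^{-1/2}(v_1s+v_2Z_s)$. Thus $v$ changes only the drift and scale of $J$. Put $\Delta_jZ=Z_j-Z_{j-1}$, $\mathbf D=\binom{D}{I_2}$, and

$$S_n=n^{-1/2}\sum_j\mathbf D(x_{j-1})\ell(\Delta_jZ),\qquad \mathcal I_n=\int\mathbf D\mathcal J\mathbf D^\top d\pi_n .$$

**Theorem 1.** *Assume (N), (C) and (S). For every bounded sequence $w$,*

$$\log\frac{dP_w}{dP_0}=w^\top S_n-\tfrac12w^\top\mathcal I_nw+o_P(1).$$

*Every subsequence has a further subsequence along which $(S_n,\mathcal I_n)\Rightarrow(\mathcal I^{1/2}\mathcal N,\mathcal I)$, where $\mathcal N$ is standard normal and independent of $\mathcal I$. The matrix $\mathcal I$ is deterministic in the ergodic case. Under (I) it is almost surely positive definite.*

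Subsequences are needed because $f$ and $m$ may oscillate as $h\to0$.

### 2.4 The estimator

Assume $nh^2\to0$. For large $n$, set

$$\varepsilon=\sqrt h+\sqrt{(\log n)/n},\qquad N=\big\lfloor\log\log\big(1/(\sqrt n\,h)\big)\big\rfloor .$$

Fix real Schwartz functions $\varphi_k(z)=\int\check\varphi_k(u)e^{iuz}du$, dense in $C_0(\mathbb R)$, such that $\check\varphi_k$ is supported in $\{1/k\le|u|\le k\}$ and $\|\check\varphi_k\|_{C^4}\le k$. Such a sequence exists. Indeed, functions with $\check\varphi\in C_c^\infty(\mathbb R\setminus\{0\})$ are dense by Hahn–Banach, and inserting zero functions enforces the bounds.

Minimisers below are chosen measurably. Any undefined quantity is given an arbitrary value.

**Step 1: pilot.** Let $\bar x$ be the time-$h$ solution of $\dot x=a_\alpha(x)+b'c_\gamma(x)$ started at $x_{j-1}$, and put $e_j(\theta,b')=(x_j-\bar x)/c_\gamma(\bar x)$. Let ave and cov denote the empirical mean and covariance with weights proportional to $e^{-x_{j-1}^2}$. For $\theta\in\Theta$ and $|b'|\le h^{-1/2}$, define

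$$Q(\theta,b',s)=\operatorname{ave}\,e^{-e_j^2/s^2},\qquad \Xi(\theta,b',s)=\sum_{k,l}2^{-k-l}\big|\operatorname{cov}\big(\varphi_l(x_{j-1}),\varphi_k(e_j/s)\big)\big| .$$

Let $\hat r$ be the smallest $s\in2^{\mathbb Z}$ with $\max_{\theta,b'}Q\ge1/2$. Let $(\tilde\theta,\tilde b)$ minimise $(\Xi+\varepsilon)/Q$ at $s=\hat r$. Round $\tilde b$ to the nearest point $\hat b$ of $(\hat r/h)\mathbb Z$.

**Step 2: scores.** Put $\hat U_j=e_j(\tilde\theta,\hat b)/\hat r$. Let $\langle\cdot\rangle$ be the average over those $j$ with $|x_{j-1}|\le N$. Put $\varphi=(\varphi_1,\dots,\varphi_N)^\top$ and $G(z)=(\varphi'(z),z\varphi'(z))$. Let $\hat G=\langle G(\hat U_j)\rangle$, and let $\hat\Sigma$ be the covariance of $\varphi(\hat U_j)$ under $\langle\cdot\rangle$. Set

$$\hat{\mathcal J}=\hat G^\top(\hat\Sigma+N^{-1}I)^{-1}\hat G,\qquad \hat L=\hat{\mathcal J}^{-1}\hat G^\top(\hat\Sigma+N^{-1}I)^{-1}.$$

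**Step 3: bias.** Put $\hat\Phi(u)=\langle e^{iu\hat U_j}\rangle$, and let $\nabla$ be the central difference quotient with step $h^{1/4}$. Set

$$\hat\kappa=-\frac i2\int u\,\check\varphi(u)\frac{(\nabla\hat\Phi(u))^2}{\hat\Phi(u)}\,du\quad\text{if }\hat r\ge h,\qquad \hat\kappa=0\quad\text{otherwise}.$$

**Step 4: regression.** Define the following vectors in $\mathbb R^2$:

$$\Psi_j(\theta)=\Big(\frac h{\hat r}\,\frac{a_\alpha+\hat bc_\gamma}{c_{\tilde\gamma}},\ \frac{c_\gamma}{c_{\tilde\gamma}}\Big)^{\!\top}(x_{j-1}),\qquad \mathsf y_j=\Psi_j(\tilde\theta)+\hat L\big(\varphi(\hat U_j)-\hat r\,c_{\tilde\gamma}'(x_{j-1})\hat\kappa\big).$$

Let $\hat\theta$ minimise $\langle|\mathsf y_j^\circ-\Psi_j^\circ(\theta)|^2_{\hat{\mathcal J}}\rangle$ over $\Theta$. Here $^\circ$ denotes centring under $\langle\cdot\rangle$, and $|y|^2_{\hat{\mathcal J}}=y^\top\hat{\mathcal J}y$. Finally, let $\hat C$ be the upper triangular Cholesky factor in

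$$\hat C^\top\hat C=n\big\langle\partial_\theta\Psi_j^\circ(\hat\theta)^\top\hat{\mathcal J}\,\partial_\theta\Psi_j^\circ(\hat\theta)\big\rangle .$$

Define $S_n^*$ and $\mathcal I_n^*$ like $S_n$ and $\mathcal I_n$, with $D-\int D\,d\pi_n$ in place of $\mathbf D$.

**Theorem 2.** *Assume (N), (C), (S), (I) and $nh^2\to0$. Then*

$$\sqrt nR(\hat\theta-\theta_0)=(\mathcal I_n^*)^{-1}S_n^*+o_P(1),\qquad \hat C(\hat\theta-\theta_0)\Rightarrow\mathcal N(0,I_p). \tag{3}$$

*Moreover, $\hat\theta$ is locally asymptotically minimax. Take any subsequence as in Theorem 1, let $\mathcal I^*$ be the limit of $\mathcal I_n^*$, and let $\mathcal L$ be a bounded continuous bowl-shaped loss. Every estimator $\theta_n'$ satisfies*

$$\sup_{F\ \mathrm{finite}}\ \liminf_n\ \max_{(u,v)\in F}E_{u,v}\,\mathcal L\big(\sqrt nR(\theta_n'-\theta_0)-u\big)\ \ge\ E\,\mathcal L\big((\mathcal I^*)^{-1/2}\mathcal N\big). \tag{4}$$

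*For every $(u,v)$, the risk of $\hat\theta$ converges to the right-hand side.*

The bound (4) applies even to estimators that know $J$ up to drift and scale. If $\int D\,d\pi_n\to0$, it equals the bound for completely known $J$. The result is asymptotic, and the slow growth of $N$ is chosen for the proof rather than for finite samples.

### 2.5 Consequences for the Masuda–Uehara model

Assume in this subsection the hypotheses of Theorem 2 and those of [18]. In particular $\sigma=0$ and $T\to\infty$.

**The normalisation $EJ_1=0$, $EJ_1^2=1$ does not lower the bound.** By (2), the perturbation $v$ changes these two moments by $o(T^{-1/2})$. Restore them by multiplying $g$ by $1+(\epsilon_1z+\epsilon_2z^2)k(z)$, where $k\ge0$ is a smooth bump supported away from $0$ in $\{g>0\}$. This requires only $\epsilon_i=o(T^{-1/2})$. The squared Hellinger distance between the two path laws is then $O(T|\epsilon|^2)=o(1)$.

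**The second step becomes as accurate as if $J$ were observed.** Let $\delta_j(\theta)$ be the Euler residuals and $\phi$ a moment-fitting function, both as in [18]. Then

$$\sqrt T\Big(T^{-1}\sum_j\phi(\delta_j(\hat\theta))-\int\phi\,g\Big)\Rightarrow\mathcal N\Big(0,\int\phi\phi^\top g\Big).$$

With $\theta_0$ in place of $\hat\theta$, this is [18, Lemma 5.5 and the first part of the proof of Lemma 5.8]. Since $|\phi'(z)|\le C|z|(1+|z|)^C$, we have $E\sup_\theta|\partial_\theta\phi(\delta_j(\theta))|=O(h)$. Substituting $\hat\theta$ therefore changes the average by $O_P(|\hat\theta-\theta_0|)=o_P(T^{-1/2})$.

## 3. Proof of Theorem 1

Throughout, $P(x)$ denotes a bound $C(1+|x|)^C$, and $P_V(x)$ denotes a bound $CV(x)^C$.

Call a deterministic sequence $(b,r)$ *admissible* if $r\asymp r_h$ and $|b-b_h|\le Cr_h/h$. The corresponding process $Z_s=(J_{hs}-hsb)/r$ differs from that of §2.2 by a bounded drift and a factor of order one. Also $r\le C\sqrt h$ and $|b|\le Ch^{-1/2}$.

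### 3.1 One step

After rescaling time, one step started at $x$ solves

$$dX_s=A(X_s)ds+rc(X_{s-})dZ_s,\qquad A=h(a+bc),\qquad 0\le s\le1 .$$

Let $\bar x_s$ be the flow of $A$ started at $x$. Put $U_s=(X_s-\bar x_s)/(rc(\bar x_s))$ and $U=U_1$.

**Lemma 1.** *For admissible $(b,r)$ and some $\eta_0>0$, we have $E_x[1\wedge|U-Z_1|]\le P(x)h^{\eta_0}$.*

*Proof.* Let $K=h^{-1/8}$. By (2), deleting the jumps of $Z$ larger than $K$ changes the path with probability $O(K^{-\beta})$. The remaining process has drift $O(K)$ and variance $O(K^2)$. Since $|A(0)|+|A'|\le C\sqrt h$, Gronwall's lemma gives $\|X_s-\bar x_s\|_2\le P(x)rK$ and $|\bar x_s-x|\le P(x)\sqrt h$. Hence

$$X_1-\bar x_1-rc(\bar x_1)Z_1=\int_0^1\big(A(X_s)-A(\bar x_s)\big)ds+r\int_0^1\big(c(X_{s-})-c(\bar x_1)\big)dZ_s$$

has $L^2$ norm at most $P(x)r\sqrt hK^2=P(x)rh^{1/4}$. ∎

### 3.2 Differentiability in quadratic mean

Take $(b,r)=(b_h,r_h)$, and assume for now that $EV(J_1)^k<\infty$ for all $k$. For $0\le t\le t_n:=n^{-1/2}$, put $\theta_t=\theta_0+tR^{-1}u$ and consider one step with coefficients

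$$A_t=ha_{\alpha_t}+(hb+tv_1r)c_{\gamma_t},\qquad c_t=(1+tv_2)c_{\gamma_t}.$$

The endpoints $t=0$ and $t=t_n$ give the transitions of $P_0$ and $P_w$. A dot denotes $\partial_t$. We have $|A_t'|\le C\sqrt h$, and $A_t''$, $\dot A_t/r$, $\dot A_t'/r$, $\dot c_t$, $\dot c_t'$ are bounded by $P_V$. Set

$$(\mu,\varsigma)=\Big(\frac{\dot A_0}{rc_0},\frac{\dot c_0}{c_0}\Big)(x)=u^\top D(x)+v^\top,\qquad s_x=\mu\ell_1+\varsigma\ell_2 .$$

For every $t$, define $U$ using the flow and scale at $t=0$, and let $q_t$ be its density. The flows at $t$ and at $0$ differ by $O(tr)$. So the proof of Lemma 1 gives $U-Z_1\to0$ in probability, uniformly in $t\le t_n$ and locally uniformly in $x$.

**Proposition 2.**

*(a) The density $f$ exists and is absolutely continuous. The quantities $\|f\|_\infty$, $E|\ell(Z_1)|^3$ and $\mathcal J^{-1}$ stay bounded as $h\to0$. Every sequence $h\to0$ has a subsequence along which $(\sqrt f,\ell\sqrt f)$ converges in $L^2$ to the corresponding pair for an absolutely continuous density $f_\infty$.*

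*(b) Under $t=0$, let $\xi=2\sqrt n\big(\sqrt{q_{t_n}/q_0}\,(U)-1\big)$. Then*

$$\mathrm{err}_n(x):=E_x\big(\xi-s_x(Z_1)\big)^2+n\int_{\{q_0=0\}}q_{t_n}$$

*is at most $P_V(x)$ and tends to zero locally uniformly.*

*Proof.* **Step 1: coordinates and derivatives.** Replace the large jumps $z_i$ by the coordinates $w_i=c_iz_i$, where $c_i=c_t(X_{\tau_i-})$. Then $X$ jumps by $rw_i$ at time $\tau_i$, and between these times it is driven by $M$. The change of variables is triangular. Given $M$ and the times $\tau_i$, the $w_i$ therefore have density proportional to

$$\Lambda=\prod_ic_i^{-1}(g_h\chi)(w_i/c_i),$$

with a normalising constant independent of $t$ and $M$. For any derivative $\partial$ taken with the $w_i$ fixed,

$$\partial\log\Lambda=-\sum_i\zeta(z_i)\,\partial\log c_i,\qquad \zeta(z)=1+z\frac{(g_h\chi)'(z)}{(g_h\chi)(z)} .$$

By (N) and $\chi=\chi_0^4$, we have $\int(1+\zeta^4)g_h\chi\le C$. Hence $\sum_i|\zeta(z_i)|$ is bounded in $L^4$.

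Let $\rho(y)=y^2(1-\chi(2y))$. With the $w_i$ fixed, define

$$\mathcal D=\sigma_h\,\partial/\partial B_1+\sum_j\rho(y_j)\,\partial/\partial y_j,$$

where the Brownian bridge is held fixed in the first term. Then

$$\Gamma_s:=\mathcal DM_s=\sigma_h^2s+\sum\rho(y_j),\qquad \Gamma_s':=\mathcal D\Gamma_s=\sum(\rho\rho')(y_j),$$

with sums over the small jumps up to time $s$. By (1), for $\lambda\ge4$,

$$-\log Ee^{-\lambda\Gamma_1}\ge C^{-1}\lambda\Big(\sigma_h^2+\int_{|y|\le\lambda^{-1/2}}y^2g_h\Big)\ge C^{-1}hH(r\lambda^{-1/2})\ge C^{-1}\lambda^{\beta/2}.$$

So $\Gamma_1$ and $1/\Gamma_1$ have uniformly bounded moments of all orders.

Put $Y=\mathcal DX/r$, $\eta=\partial_tX/r$ and $dK=A'ds+rc'dM$. With coefficients evaluated at $(t,X_{s-})$, these processes start from zero and solve

$$\begin{aligned}
dY&=Y_-dK+c\,d\Gamma,\\
d\eta&=\eta_-dK+(\dot A/r)\,ds+\dot c\,dM,\\
d(\mathcal DY)&=\mathcal DY_-dK+Y_-d(\mathcal DK)+rc'Y_-d\Gamma+c\,d\Gamma',\\
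d(\mathcal D\eta)&=\mathcal D\eta_-dK+\eta_-d(\mathcal DK)+\dot A'Y\,ds+r\dot c'Y_-dM+\dot c\,d\Gamma,
\end{aligned}$$

where $d(\mathcal DK)=rA''Y\,ds+r^2c''Y_-dM+rc'\,d\Gamma$. None of them jumps at the times $\tau_i$.

The drift, jumps and martingale integrand of $K$ are uniformly $O(\sqrt h)$. Its stochastic exponential $\mathcal E$ is therefore positive, and $\sup_s\mathcal E_s^{\pm1}$ has bounded moments. Furthermore,

$$Y_1=\int_0^1(\mathcal E_1/\mathcal E_s)\,c\,d\Gamma_s .$$

The Burkholder, Hölder and Gronwall inequalities now bound every moment of $1/Y_1$, and of the suprema of the four processes, by $P_V(x)$.

For bounded $x$, we have $\sup_s|X_s-x|\to0$ in probability. The same equations then give, in every $L^q$ and uniformly in $t\le t_n$,

$$(\mathcal DU,\ \partial_tU,\ \mathcal D^2U,\ \mathcal D\partial_tU)-(\Gamma_1,\ \mu+\varsigma M_1,\ \Gamma_1',\ \varsigma\Gamma_1)\to0. \tag{5}$$

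**Step 2: integration by parts.** Let $\delta$ be $\sigma_hB_1$ minus the compensated sum of $((\rho g_h)'/g_h)(y_j)$. By (N), the summand is $O(|y_j|)$ and has bounded derivative. Thus $\delta$ has bounded moments, and $|\mathcal D\delta|\le C\Gamma_1$. Put $\delta^*=\delta-\mathcal D\log\Lambda$. The functionals $F$ used below satisfy

$$E\,\mathcal DF=E[F\delta^*]. \tag{6}$$

To prove this, first replace $\rho$ by $\rho(y)\chi(y/\epsilon)$ in $\mathcal D$ and $\delta^*$, leaving $F$ unchanged. Condition on the jump times, the bridge and the jumps with $|y_j|\le\epsilon$. Only finitely many coordinates $(B_1,y,w)$ remain. The functional $F$ is $C^1$ in them, by smooth dependence of SDE solutions on parameters [21, Ch. V]. Formula (6) now states that an integrable $C^1$ vector field with integrable divergence has total divergence zero. The integrability follows from Step 1 and Fubini's theorem. Finally let $\epsilon\to0$. The inputs of the linear equations converge in every $L^q$, so their solutions do too, and both sides converge.

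Define

$$\mathcal W(F)=\frac{F\delta^*-\mathcal DF}{\mathcal DU}+\frac{F\,\mathcal D^2U}{(\mathcal DU)^2}.$$

For $\phi\in C_c^\infty$, applying (6) to $\phi(U)F/\mathcal DU$ gives

$$E[F\phi'(U)]=E[\phi(U)\mathcal W(F)]. \tag{7}$$

Taking $F=1$ shows that $q_t$ exists, is absolutely continuous, and satisfies $\|q_t'\|_1\le P_V(x)$.

Next differentiate $\phi(U)\Lambda$ in $t$ with $w$ fixed, and use Fubini's theorem and (7). This gives $q_t-q_0=\int_0^t\dot q_s\,ds$, where

$$\dot q_t=E[W\mid U=\cdot\,]\,q_t,\qquad W=\partial_t\log\Lambda+\mathcal W(\partial_tU),\qquad \|W\|_3\le P_V(x).$$

By (5), for bounded $x$ we have $W-W^0\to0$ in $L^1$, where

$$W^0=-\varsigma\sum_i\zeta(z_i)+(\mu+\varsigma M_1)\Big(\frac\delta{\Gamma_1}+\frac{\Gamma_1'}{\Gamma_1^2}\Big)-\varsigma .$$

In the special case $a=0$, $c=1$, $v=(\mu,\varsigma)$ and $t=0$, we have exactly $U=Z_1$ and $W=W^0$. Hence $E[W^0\mid Z_1]=\mu\ell_1(Z_1)+\varsigma\ell_2(Z_1)$. This case gives the stated bounds on $f$ and $\ell$.

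**Step 3: strong convergence of the scores.** Take any sequence with $h\to0$, $t\le t_n$ and $x$ bounded. We claim that $q_t$ and $\dot q_t$ are relatively compact in $L^1$.

Both families are tight, because $U$ is tight and $W$ is bounded in $L^3$. The $q_t$ have uniformly bounded variation, which proves the claim for them.

For $\dot q_t$, let $F$ be $W^0$ with $\zeta$ replaced by $\zeta k$, where $k$ is a smooth cutoff with compact support in $\{|z|>1\}$. By (2) and the fourth moment bound on $\zeta$, a suitable $k$ makes $\limsup E|W-F|$ as small as we wish. For fixed $k$, the derivative $(\zeta k)'$ is bounded by (N), and $\mathcal Dz_i=-z_i\,\mathcal D\log c_i$. So $\mathcal W(F)$ is bounded in $L^1$. By (7), the signed measures $E[F;U\in\cdot\,]$ have densities of uniformly bounded variation. They are tight and lie within $E|W-F|$ of $\dot q_t$. The claim follows.

By the special case, $f$ and $s_xf$ are also relatively compact. Since $U-Z_1\to0$ and $W-W^0\to0$, the differences $q_t-f$ and $\dot q_t-s_xf$ tend to zero weakly. Along a subsequence, $(q_t,\dot q_t)$ and $(f,s_xf)$ therefore converge in $L^1$ and almost everywhere to a common limit $(f_\infty,\dot f_\infty)$.

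For every Borel set $O$, Hölder's inequality gives

$$\int_O\dot q_t^2/q_t\le\|W\|_3^2\Big(\int_Oq_t\Big)^{1/3}.$$

Thus the functions $\dot q_t^2/q_t$ are uniformly integrable and tight, and their integrals over $\{f_\infty=0\}$ tend to zero. By Vitali's theorem, $\dot q_t/\sqrt{q_t}$ and $s_x\sqrt f$ converge in $L^2$ to the same function $s_\infty\sqrt{f_\infty}$.

This proves the compactness statement in (a). The information matrix of $f_\infty$ is nonsingular, because $(\mu+\varsigma z)f_\infty(z)$ can be constant only if $\mu=\varsigma=0$. This completes (a).

**Step 4: conclusion.** Differentiate $\sqrt{q_t+\epsilon}$ in $t$ and let $\epsilon\to0$. We obtain

$$2\sqrt n\big(\sqrt{q_{t_n}}-\sqrt{q_0}\big)=t_n^{-1}\int_0^{t_n}\dot q_t/\sqrt{q_t}\,dt .$$

The $L^2$ norm of this function is at most $P_V(x)$, which bounds $\mathrm{err}_n$. By Step 3, its distance from $s_x\sqrt f$ tends to zero for bounded $x$.

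Along a subsequence as above and for $\phi\in C_c$, it follows that both

$$E(\xi-\phi(U))^2+4n\int_{\{q_0=0\}}q_{t_n}\qquad\text{and}\qquad E\big(s_x(Z_1)-\phi(Z_1)\big)^2$$

converge to $\int(s_\infty-\phi)^2f_\infty$. This limit can be made arbitrarily small, and $\phi(U)-\phi(Z_1)\to0$ in $L^2$. This proves (b). ∎

### 3.3 The likelihood ratio

First assume the moment conditions of the ergodic case; they are automatic if $V\equiv1$. Let $\xi_j$ be the variable $\xi$ for the $j$th transition, and put $s_j=s_{x_{j-1}}(\Delta_jZ)$. The $s_j$ are martingale differences with bounded third moments. Proposition 2 gives $n^{-1}\sum_jE\,\mathrm{err}_n(x_{j-1})\to0$. Consequently:

- $\max_j|\xi_j|/\sqrt n\to0$ in probability;
- $n^{-1}\sum\xi_j^2$ and $n^{-1}\sum E_{j-1}\xi_j^2$ both equal $w^\top\mathcal I_nw+o_P(1)$;
- $n^{-1/2}\sum(\xi_j-E_{j-1}\xi_j)=w^\top S_n+o_P(1)$.

Here $E_{j-1}$ is conditional expectation given the path of $J$ up to time $(j-1)h$. Since densities integrate to one,

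$$n^{-1/2}E_{j-1}\xi_j=-\frac1{4n}E_{j-1}\xi_j^2-\int_{\{q_0=0\}}q_{t_n}.$$

A second-order expansion of $2\sum_j\log(1+\xi_j/(2\sqrt n))$ now gives the expansion in Theorem 1.

On a fixed horizon, compose the coefficients with a $C_b^\infty$ function equal to the identity on $[-K,K]$. The modified model has $V\equiv1$, so the expansion holds for it. The perturbed equations can be written as SDEs driven by the original $J$ with uniformly Lipschitz coefficients. Hence $\sup_{t\le T}|X_t|$ is tight under $P_0$ and $P_w$, and the modification has small total variation cost, uniformly in $n$, when $K$ is large. The modified log-likelihood ratios are tight. They are therefore close in probability to the original ones, and we let $K\to\infty$.

Now choose a subsequence along which $\mathcal J$ and $m/(1+|m|)$ converge. Then $D$ and $\mathcal I_n$ converge. In the ergodic case, the martingale central limit theorem gives the limit of $S_n$.

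On a fixed horizon, the process $n^{-1/2}\sum_{j\le ns}\ell(\Delta_jZ)$ converges to a Brownian motion. Any joint limit with $J$ is a Lévy process. Since $J$ has no Gaussian part, the two components are independent by the Lévy–Itô decomposition. The convergence is therefore stable with respect to $J$. Approximating $\mathbf D(X_t)$ by adapted step processes gives the mixed normal limit.

Finally, letting $\theta\to\theta_0$ in (I) shows that $1$ and the components of $\partial_\alpha a/c$ and $\partial_\gamma c/c$ are linearly independent under $\pi$. Hence $\mathcal I>0$. ∎

### 3.4 Including the stability index

Let $J$ be symmetric stable of index $\beta<2$. Then the law of $Z$ does not depend on $h$. Replace each jump $z$ of $Z$ by $k_t(z)=z|z|^{tv_3}$. The resulting process is symmetric stable of index $\beta/(1+tv_3)$. Let $v_3\ell_3$ be the score of its time-one law at $t=0$.

*Proposition 2(b), and hence the likelihood expansion, holds with $s_x$ replaced by $s_x+v_3\ell_3$.*

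The proof changes as follows. The martingale $M$ is now the compensated sum of the $k_t(y_j)$, so $\Gamma=\sum(\rho k_t')(y_j)$. Its negative moments stay bounded, because $\rho k_t'\ge|y|^3/2$ near zero. The equation for $\eta$ gains the term $c\,d\dot M$, and the equation for $\mathcal D\eta$ gains $rc'Y_-d\dot M+c\,d(\mathcal D\dot M)$. All these inputs converge in every $L^q$ as $t\to0$, since $\int_{|y|\le2}|y|^{2-\epsilon}g_h<\infty$ for small $\epsilon$.

With $w_i=c_ik_t(z_i)$, we have

$$\partial_t\log\Lambda=-\frac1{1+tv_3}\sum_i\Big[\zeta(z_i)\big(\partial_t\log c_i+v_3\log|z_i|\big)+v_3\Big],$$

and $\zeta\log|z|\in L^4(g_h\chi)$. The quantities $\mathcal D\log\Lambda$ and $\mathcal Dz_i$ gain the factor $(1+tv_3)^{-1}$. Thus $W^0$ gains

$$\dot M_1\Big(\frac\delta{\Gamma_1}+\frac{\Gamma'_1}{\Gamma_1^2}\Big)-\frac{\mathcal D\dot M_1}{\Gamma_1}-v_3\sum_i\big(1+\zeta(z_i)\log|z_i|\big).$$

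After the same cutoff of $\zeta$, this term and its $\mathcal D$-derivative have bounded moments. Steps 3 and 4 apply unchanged.

## 4. The discretisation bias

Fix an admissible $(b,r)$ and the true coefficients. Delete the jumps of $J$ that have intensity $g(z)\chi(2z/z_0)$. This changes one step with probability $O(h)$. Let $\Phi=e^\psi$ be the characteristic function of the resulting $Z_1$. Then $\psi$ is $C^2$ away from zero, and

$$|\psi(u)|+|u\psi'(u)|+u^2|\psi''(u)|\le C(1+u^2). \tag{8}$$

It suffices to check this for $(b_h,r_h)$. If $g_h^\flat$ is the truncated density, then

$$\psi(\lambda u)=-\tfrac12\sigma_h^2\lambda^2u^2+\int\big(e^{iuz}-1-iuz(1-\chi(z/\lambda))\big)\lambda^{-1}g_h^\flat(z/\lambda)\,dz .$$

Differentiate twice at $\lambda=1$, and use $|z(g_h^\flat)'|+z^2|(g_h^\flat)''|\le Cg_h$.

**Lemma 3.**

*(i) If $r\ge h$, then $|E_xe^{iuU}-\Phi(u)|\le P(x)(1+u^2)\sqrt h$.*

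*(ii) Suppose $\check\phi$ is supported in $\{1/k\le|u|\le k\}$. Then*

$$\big|E_x\phi(U)-E\phi(Z_1)-rc_0'(x)\kappa(\phi)\big|\le P(x)k^C\|\check\phi\|_{C^2}\,h,\qquad \kappa(\phi)=-\frac i2\int u\,\check\phi\,\frac{(\Phi')^2}{\Phi}\,du .$$

*Also $|\kappa(\phi)|\le Ck^C\|\check\phi\|_{C^2}$.*

*Proof.* We may work with the truncated noise and assume $\|\check\phi\|_{C^2}=1$. Put $d_s=X_s-\bar x_s$ and $\lambda_s=c(X_s)/c(\bar x_s)$. Let $P$ denote a polynomial bound in $(x,X_s)$. Since $J$ now has bounded jumps,

$$E[Pd_s^2]\le P(x)h,\qquad E[P|d_s|]\le P(x)\sqrt h .$$

We have $dU_s=\lambda_{s-}dZ_s+\mathfrak b_sds$, where

$$\mathfrak b_s=\frac{A(X_s)-A(\bar x_s)-d_s(c'A/c)(\bar x_s)}{rc(\bar x_s)} .$$

The part $hbc$ of $A$ cancels to first order in $d_s$. Therefore

$$|\mathfrak b_s|\le P\,\big(h|d_s|+\sqrt h\,d_s^2\big)/r\le P\,h(1+U_s^2). \tag{9}$$

Itô's formula gives

$$Ee^{iuU_t}-e^{t\psi(u)}=\int_0^te^{(t-s)\psi(u)}E\Big[e^{iuU_s}\big(\psi(\lambda_su)-\psi(u)+iu\mathfrak b_s\big)\Big]ds. \tag{10}$$

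By (8), $|\psi(\lambda_su)-\psi(u)|\le P(1+u^2)|d_s|$. Together with the first bound in (9), this proves (i), and the same bound at every time $t\le1$.

For (ii), integrate (10) at $t=1$ against $\check\phi$. Two integrations by parts give

$$\Big|\int u\,\check\phi\,e^{(1-s)\psi}e^{iuy}du\Big|\le Ck^C/(1+y^2).$$

By (9), the term containing $\mathfrak b_s$ thus contributes $O(P(x)k^Ch)$. Next, (8) and Taylor's formula give

$$\psi(\lambda_su)-\psi(u)=rc'(x)U_s\,u\psi'(u)+O\big(P(1+u^2)(d_s^2+\sqrt h|d_s|)\big).$$

The remainder again contributes $O(P(x)k^Ch)$. Put $F_s=u\psi'\check\phi\,e^{(1-s)\psi}$, which lies in $C_c^1$. Integrating by parts in $u$, the main term is

$$rc'(x)\int_0^1i\int F_s'(u)\,Ee^{iuU_s}\,du\,ds .$$

Replace $Ee^{iuU_s}$ by $e^{s\psi(u)}$. Up to a factor $P(x)k^C$, this costs $r\sqrt h$ when $r\ge h$, by (i), and $r$ when $r<h$. Both are $O(h)$. Finally,

$$i\int F_s'e^{s\psi}du=-is\int u\,\check\phi\,(\psi')^2e^\psi du,$$

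and integrating over $s$ gives $\kappa(\phi)$. The bound on $\kappa$ follows from (8). ∎

## 5. Proof of Theorem 2

### 5.1 Preliminaries

We use two standard martingale bounds.

**(M1)** Let $\xi_j(\vartheta)$ be adapted, bounded by $1$ and $n^C$-Lipschitz on a set of fixed dimension and diameter at most $n^C$. Then

$$E\sup_\vartheta\Big|n^{-1}\sum_j(\xi_j-E_{j-1}\xi_j)(\vartheta)\Big|\le C'\sqrt{(\log n)/n}.$$

This follows from the Azuma–Hoeffding inequality on a grid of polynomial size. It applies to our residuals because $h\ge1/(Cn)$ and $r\ge n^{-C}$.

**(M2)** Let $\eta_j$ be martingale differences with conditional variances at most $v_n^2$. Let $\vartheta$ range over a fixed compact convex body, and let $k(x,\vartheta)$ and its $\vartheta$-derivatives be bounded by $P_V(x)$. Then

$$\sup_\vartheta\Big|n^{-1}\sum_jk(x_{j-1},\vartheta)\eta_j\Big|=O_P(v_nn^{-1/2}).$$

To see this, stop before $\sum P_V(x_{j-1})^2$ exceeds a large multiple of $n$. Then use Sobolev's embedding and the orthogonality of martingale differences.

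Fix an admissible $(b,r)$. From now on, $U_j=e_j(\theta_0,b)/r$ denotes the variable $U$ of the $j$th step. For a trial value $(\theta,b')$, we have exactly

$$e_j(\theta,b')/r=\lambda(x_{j-1})\big(U_j-\mu(x_{j-1})\big)$$

for deterministic functions $\mu$ and $\lambda$, with $\lambda^{\pm1}\le P(x)$. Put $d=|R(\theta-\theta_0)|+(h/r)|b'-b|$. Gronwall's lemma for the two flows gives

$$\mu=\frac hr\,\frac{a_\alpha+b'c_\gamma-a_0-bc_0}{c_0}+O(P\sqrt h\,d),\qquad \log\lambda=-\log\frac{c_\gamma}{c_0}+O(P\sqrt h\,d). \tag{11}$$

The leading terms and their $x$-derivatives are bounded by $P(x)d$.

### 5.2 The pilot

**Lemma 4.** *The variables $\hat r/r_h$, $r_h/\hat r$ and $h(\hat b-b_h)/r_h$ are $O_P(1)$, and $R(\tilde\theta-\theta_0)=O_P(\varepsilon)$.*

*Proof.* Define $\bar Q$ and $\bar\Xi$ by replacing the functions of $e_j$ in $Q$ and $\Xi$ by their conditional expectations. By (M1), for each deterministic $s\asymp r_h$ this changes them by $O_P(\varepsilon)$, uniformly in $(\theta,b')$.

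At $(\theta_0,b_h)$ and $s=Kr_h$, tightness makes $\bar Q$ close to $1$ when $K$ is large. At $s=r_h/K$, Lemma 1 and the bound on $f$ give

$$\sup_\mu E_xe^{-K^2\lambda^2(U-\mu)^2}\le C/(K\lambda)+o(1),$$

locally uniformly in $x$. Hence $\sup\bar Q$ is small at that scale. Since $Q$ increases with $s$, the claims about $\hat r$ follow.

By Lemma 3(ii), $\bar\Xi(\theta_0,b_h,\hat r)=O_P(r_h+h)=O_P(\varepsilon)$. By tightness, $1/Q(\theta_0,b_h,\hat r)=O_P(1)$. The minimum of $(\Xi+\varepsilon)/Q$ is therefore $O_P(\varepsilon)$. Since $Q\le1$, the minimiser satisfies $\bar\Xi=O_P(\varepsilon)$ and $1/\bar Q=O_P(1)$.

By passing to subsequences along which $\pi_n\to\pi$ almost surely, it remains to prove a deterministic statement:

> If $r\asymp r_h$, $\bar\Xi(\theta,b',r)=O(\varepsilon)$ and $\liminf\bar Q(\theta,b',r)>0$, then $(b',r)$ is admissible and $R(\theta-\theta_0)=O(\varepsilon)$.

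Write $t_k(x)=E_x\varphi_k(\lambda(U-\mu))$. The hypothesis gives $\operatorname{cov}(\varphi_l,t_k)=O(\varepsilon)$ for all $k,l$. We take subsequences freely.

*(a) With $b=b_h$, the sequence $d$ is bounded.* Suppose $d\to\infty$. Write $b'c_\gamma-bc_0=b'(c_\gamma-c_0)+(b'-b)c_0$. By (11), (I) and the Arzelà–Ascoli theorem, $\mu/d$ converges locally uniformly to a continuous function that is not $\pi$-a.e. zero. So $|\mu|\to\infty$ on an open interval of positive $\pi$-measure, and every $t_k$ tends to zero there. The vanishing covariances then force $\operatorname{ave}t_k\to0$ for all $k$. Since the $\varphi_k$ are dense, $\bar Q\to0$, a contradiction.

Thus $(b',r)$ is admissible. From now on take $b=b'$, so that $d=|R(\theta-\theta_0)|$.

*(b) We have $d\to0$.* The pair $(\mu,\lambda)$ converges locally uniformly to some $(\mu_\infty,\lambda_\infty)$. By Proposition 2, $Z_1$ converges in law to a variable $Z_\infty$ with an absolutely continuous density $f_\infty$. The vanishing covariances show that the law of $\lambda_\infty(x)(Z_\infty-\mu_\infty(x))$ is the same for $\pi$-a.e. $x$. Distinct increasing affine maps give distinct images of a nondegenerate law. Hence $\mu_\infty$ and $\lambda_\infty$ are $\pi$-a.e. constant. By (11) and (I), $d\to0$.

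*(c) We have $d=O(\varepsilon)$.* Suppose $d/\varepsilon\to\infty$. The pair $(\mu,-\log\lambda)/d$ converges locally uniformly to some $(\mu_*,\varsigma_*)$. By (I), these two functions are not both $\pi$-a.e. constant. Lemma 3(ii) and Taylor's formula give, with a polynomial envelope,

$$\frac{t_k(x)-E\varphi_k(Z_1)}d\to-\mu_*(x)\,E\varphi_k'(Z_\infty)-\varsigma_*(x)\,E[Z_\infty\varphi_k'(Z_\infty)].$$

The covariances are $o(d)$, so the right-hand side is $\pi$-a.e. constant for every $k$. The pairs of expectations span $\mathbb R^2$, because $f_\infty'$ and $(zf_\infty)'$ are linearly independent in $L^1$. So both $\mu_*$ and $\varsigma_*$ are constant, a contradiction. ∎

With probability arbitrarily close to one, $(\hat b,\hat r)$ thus lies in a deterministic set of admissible pairs of bounded cardinality. We may therefore treat it as one deterministic admissible pair $(b,r)$.

Define $Z,\ell,\mathcal J$ and $D$ using this pair, while keeping the original $R$. This leaves $S_n^*$ and $\mathcal I_n^*$ unchanged. Indeed, if $p_h$ is the density of $J_h$, then

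$$RD(x)\ell(Z_1)=-\frac{p_h'}{p_h}(J_h)\,\frac{h\,\partial_\theta a+J_h\,\partial_\theta c}{c}-\frac{\partial_\theta c}c,$$

which does not involve $(b,r)$.

### 5.3 The scores and the bias correction

Write $O^*(\delta_n)$ for $O_P(e^{N^C}\delta_n)$, uniformly over indices with $|x_{j-1}|\le N$. By the choice of $N$,

$$O^*(n^{-\eta})=o_P(1)\quad\text{for every }\eta>0,\qquad O^*(\varepsilon^2)=o_P(n^{-1/2}). \tag{12}$$

**Scores.** Put $G_0=EG(Z_1)$ and $\Sigma=\operatorname{Cov}\varphi(Z_1)$. Integration by parts gives $G_0=E[\varphi(Z_1)\ell(Z_1)^\top]$. Hence the $i$th row of $G_0^\top(\Sigma+N^{-1}I)^{-1}$ minimises

$$\operatorname{Var}\big(\ell_i(Z_1)-y^\top\varphi(Z_1)\big)+|y|^2/N,\qquad y\in\mathbb R^N .$$

This minimum tends to zero. Indeed, along a subsequence as in Proposition 2(a), take $y$ to be the unit vector selecting a $\varphi_k$ close to the limiting score.

Let $L$ be the population version of $\hat L$. It follows that

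$$E\big|L\big(\varphi(Z_1)-E\varphi(Z_1)\big)-\mathcal J^{-1}\ell(Z_1)\big|^2\to0, \tag{13}$$

and that the population version of $\hat{\mathcal J}$ is $\mathcal J+o(1)$.

By (M1), (11), Lemma 4 and Lemma 3(ii) applied to the entries of $G$, both $\hat G$ and $E_{j-1}G(U_j)$ equal $G_0+O^*(\varepsilon)$. Using Lemma 1 in place of Lemma 3 gives $\hat\Sigma-\Sigma=O^*(n^{-\eta})$ for some $\eta>0$. Since $\hat L\hat G=I_2$, we conclude that

$$\hat{\mathcal J}-\mathcal J=o_P(1),\qquad \hat L-L=O^*(n^{-\eta}),\qquad \hat L\,E_{j-1}G(U_j)=I_2+O^*(\varepsilon). \tag{14}$$

**Bias.** We claim that

$$r\big(\hat\kappa-\kappa(\varphi)\big)=O^*(\varepsilon^2). \tag{15}$$

This is immediate if $r<h$. Let $r\ge h$. The fraction of indices with $|x_j-x_{j-1}|>1$ is $O^*(h)$. On the remaining indices, $e^{iue_j/r}$ is $n^C$-Lipschitz in $(u,\theta)$. Thus (M1), Lemma 3(i), (8) and (11) give

$$\sup_{|u|\le N+1}|\hat\Phi(u)-\Phi(u)|=O^*(\varepsilon).$$

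On the support of $\check\varphi$, we have $|\Phi|\ge e^{-CN^2}$ and $\nabla\hat\Phi-\Phi'=O^*(\varepsilon h^{-1/4})$. With $F=u\check\varphi\psi'\in C_c^1$, this gives

$$\hat\kappa-\kappa(\varphi)=-i\int F\,\nabla(\hat\Phi-\Phi)-i\int F\,(\nabla\Phi-\Phi')+O^*(\varepsilon^2h^{-1/2}).$$

The first integral is $O^*(\varepsilon)$, as we see by moving $\nabla$ onto $F$.

For the second, consider $t\mapsto\int F(u)\Phi'(u+t)du$. This function is $C^2$ near zero, since one derivative can be placed on each factor. The second integral is its average over $|t|\le h^{1/4}$ minus its value at zero, and is therefore $O^*(\sqrt h)$. Multiplying by $r\le C\sqrt h$ proves (15).

### 5.4 The regression

Put $\tilde\Psi_j=\Psi_j(\tilde\theta)-\Psi_j(\theta_0)$. By (11) and Lemma 4, $\tilde\Psi_j=O^*(\varepsilon)$. Moreover $\tilde\Psi_j=(\mu,-\log\lambda)^\top+O^*(\varepsilon^2)$, with $\mu,\lambda$ evaluated at $\tilde\theta$. Taylor's formula gives

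$$\varphi(\hat U_j)=\varphi(U_j)-G(U_j)\tilde\Psi_j+O^*(\varepsilon^2).$$

Let $\xi_j=\mathsf y_j-\Psi_j(\theta_0)-\hat L\,E\varphi(Z_1)$. By Lemma 3(ii), (14) and (15),

$$\xi_j=\hat L\big(\varphi(U_j)-E_{j-1}\varphi(U_j)\big)-\hat L\big(G(U_j)-E_{j-1}G(U_j)\big)\tilde\Psi_j+O^*(\varepsilon^2). \tag{16}$$

Put $D_j(\theta)=R^{-1}\partial_\theta\Psi_j(\theta)^\top$, and let $\bar D_j(\theta)$ be its average over the segment from $\theta_0$ to $\theta$. Then

$$\Psi_j(\theta)-\Psi_j(\theta_0)=\bar D_j(\theta)^\top R(\theta-\theta_0).$$

As functions of $(x_{j-1},\theta,\tilde\gamma)$, the entries of $D_j$ and $\bar D_j$ are weights of the kind allowed in (M2). For any such weight $k_j$, uniformly in its parameters,

$$\big\langle k_j\big(\xi_j-\mathcal J^{-1}\ell(\Delta_jZ)\big)\big\rangle=o_P(n^{-1/2}),\qquad \langle k_j\,\ell(\Delta_jZ)\rangle=O_P(n^{-1/2}). \tag{17}$$

The second statement is (M2). For the first, we treat the three terms of (16).

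- The last term is negligible by (12).
- In the middle term, factor out $R(\tilde\theta-\theta_0)$. By (M2), its contribution is $O^*(\varepsilon n^{-1/2})$.
- In the first term, (14) and (M2) allow us to replace $\hat L$ by $L$. What remains after subtracting $\mathcal J^{-1}\ell(\Delta_jZ)$ is a martingale difference. By Lemma 1 and (13), its conditional variance tends to zero uniformly on $|x_{j-1}|\le N$. So (M2) applies once more.

Let $\hat\omega=R(\hat\theta-\theta_0)$. Comparing the least squares criterion at $\hat\theta$ and at $\theta_0$ gives

$$\big\langle|\bar D_j^\circ(\hat\theta)^\top\hat\omega|^2_{\hat{\mathcal J}}\big\rangle\le2\,\hat\omega^\top\big\langle\bar D_j^\circ(\hat\theta)\hat{\mathcal J}\xi_j\big\rangle=|\hat\omega|\,O_P(n^{-1/2}).$$

The functions in (I), divided by the bracket on its right-hand side, form a locally equicontinuous family with a polynomial envelope. With probability tending to one, (I) therefore holds with constant $c_*/2$ for $\pi_n$ restricted to $[-N,N]$, and with $c_{\tilde\gamma}$ in the denominator.

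Applied to the two coordinates of $\Psi_j$, this bounds the left-hand side below by $|\hat\omega|^2/O_P(1)$. Hence $\hat\omega=O_P(n^{-1/2})$. In particular $\hat\theta\to\theta_0$, and the first-order condition holds with probability tending to one:

$$\big\langle D_j^\circ(\hat\theta)\hat{\mathcal J}\bar D_j^\circ(\hat\theta)^\top\big\rangle\sqrt n\,\hat\omega=\sqrt n\,\big\langle D_j^\circ(\hat\theta)\hat{\mathcal J}\xi_j\big\rangle .$$

The restriction to $|x_{j-1}|\le N$ is negligible, since $n^{-1}\sum P_V(x_{j-1})1\{|x_{j-1}|>N\}\to0$ in probability. The matrix on the left is thus $\mathcal I_n^*+o_P(1)$. By (14), (17) and (M2) applied to the parameter derivatives of $D_j$, the right-hand side is $S_n^*+o_P(1)$. This proves the first part of (3).

By block inversion, $(\mathcal I_n^*)^{-1}S_n^*$ consists of the first $p$ coordinates of $\mathcal I_n^{-1}S_n$. Along the subsequences of Theorem 1, it converges jointly with $\mathcal I_n^*$ to $(\mathcal I^*)^{-1/2}\mathcal N$.

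Since $R$ is diagonal, $n^{-1/2}\hat CR^{-1}$ is the Cholesky factor of a matrix $\mathcal I_n^*+o_P(1)$. So $\hat C(\hat\theta-\theta_0)$ has a standard normal limit along each such subsequence, and hence along the whole sequence.

Inequality (4) is the Hájek–Le Cam minimax bound for the first $p$ coordinates in a LAMN family [13, Ch. 6]. It applies by Theorem 1. Finally, Le Cam's third lemma and (3) show that, under every $P_{u,v}$,

$$\sqrt nR(\hat\theta-\theta_0)-u\Rightarrow(\mathcal I^*)^{-1/2}\mathcal N .$$

So $\hat\theta$ attains the bound. ∎
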